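# Nonexistence of rogue waves without linear modulational-instability gain in multi-component systems with coherent coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit rogue-wave (RW) solutions are known to appear when the gain of the modulational instability (MI) is linear in the wavenumber of long perturbations. We prove that, in the integrable three-wave system, this condition is necessary for RWs of any functional form. If it fails, the background itself is the only solution approaching the background faster than $(x^2+t^2)^{-1/4}$. This holds for all interaction types and all parameters, including the threshold. For RWs with power-law tails, we prove necessity without integrability, in particular for the saturable three-wave system. In that setting the MI slopes also determine the form of the tail.

*Introduction.* RWs, with the Peregrine solution [1] as their prototype, are excitations of a continuous wave (CW) that are localized in both space and time. Baronio *et al.* associated them with baseband MI [2,3]. Liu, Sun, and Malomed [4] refined this link using the three-wave system, in which the gain may be nonzero at wavenumber $Q=0$. They concluded that RWs form only if some MI branch has a gain proportional to $|Q|$ as $Q\to0$. Subsequent work classified the three-wave stability spectra [5], related the zero-wavenumber gain (ZWG) to blowup [6], and added Kerr terms [7].

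In Refs. [2–4], the absence of RWs means that a particular family of rational solutions ceases to exist. This leaves open whether other localized solutions take its place. The question is a real one, because the three-wave CW is generically unstable even when the linear gain is absent [5].

Here we exclude all such solutions. The closest rigorous result we know is that of Liu, Wei, and Yang [8], who classified decaying solutions of the Boussinesq equation by means of the robust inverse scattering transform [9]. Like them, we determine the analytic structure of Lax eigenfunctions. The case needed here is different, as all branch points lie on the continuous spectrum and the tails may decay slowly and oscillate.

*The three-wave system and the exact RW existence condition.* With $D_n=\partial_t+V_n\partial_x$ and $V_1>V_2>V_3$, the model of Ref. [4] is

$$
D_nE_n=\frac{\sigma_nE_k^*E_l^*}{1+\epsilon\sum_j(|E_j|^2-a_j^2)^2},\tag{1}
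$$

where $(n,k,l)$ is a cyclic permutation of $(1,2,3)$, $\sigma_n=\pm1$, and $a_n\ne0$. The CW has $|E_n|=|a_n|$ and $E_1E_2E_3=ia_1a_2a_3$. Let $w_n=1+u_n$ be the ratio of $E_n$ to its CW value, and $\gamma_n=\sigma_na_ka_l/a_n$. At $\epsilon=0$,

$$
D_nw_n=i\gamma_n(w_n-w_k^*w_l^*).\tag{2}
$$

For any $\epsilon\ge0$, small perturbations $\propto e^{iQx+i\Omega t}$ obey

$$
(K_1K_2K_3)^2=b(Q,\Omega)\equiv(K_1K_2K_3)^2\Big(\sum_nX_n^2-2\sum_{k<l}X_kX_l\Big),\tag{3}
$$

where $K_n=\Omega+V_nQ$ and $X_n=\gamma_n/K_n$. Thus $b$ is a quartic form. We use two definitions.

- **Linear gain:** some branch satisfies $\Omega=sQ+o(Q)$ with $\mathrm{Im}\,s\neq0$. By Hurwitz's theorem, this means that $b(1,s)$ has a non-real root.
- **RW:** a $C^1$ solution on the whole $(x,t)$ plane with $u\not\equiv0$ and

$$
|u|\le C(1+r)^{-\alpha},\qquad r=\sqrt{x^2+t^2},\qquad\text{for some }\alpha>1/2.\tag{4}
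$$

Rational RWs have $\alpha=1$, while linear dispersive radiation decays with the exponent $1/2$. No decay of derivatives is assumed.

Put $c_n=V_k-V_l$ and $\delta_n=c_n\gamma_n$.

**Theorem 1.** *For $\epsilon=0$ and all values of the other parameters, the following are equivalent:*

*(a) an RW exists;*

*(b) the CW has linear gain;*

*(c) either all $\delta_n$ have the same sign, or the one whose sign differs from the other two satisfies $|\delta_n|^{1/3}<|\delta_k|^{1/3}+|\delta_l|^{1/3}$.*

The implication (b)$\Rightarrow$(a) is known [4,10,11], and (c) restates the discriminant condition of Refs. [4,11]. The new statement is (a)$\Rightarrow$(b).

For example, take $\sigma_n=1$, $V=(2,1,0)$, $a_1=4$, and $a_2=1$, as in Fig. 1 of Ref. [4]. Then no RW of any kind exists for $a_3\ge[4^{1/3}/(2-4^{-1/3})]^{3/2}\approx1.247$, although the ZWG instability persists up to $a_3=4/3$.

*The spectral curve and the linear gain.* Choose distinct real numbers $p_1,p_2,p_3$, and define

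$$
h_n=\delta_n\frac{(p_k-p_n)(p_l-p_n)}{p_k-p_l},\quad v_n(p)=\frac1{p-p_n},\quad\lambda(p)=\sum_nh_nv_n,\quad\kappa_z(p)=\sum_nz_nh_nv_n,
$$

for $z\in\mathbb R^3$. We choose the $p_n$ so that $\sum h_n\ne0$. Then $p=\infty$ is a regular point of $\lambda$, at which $v$ is replaced by $\lim pv$. The three solutions $q$ of $\lambda(q)=\lambda$ are called *roots*, and the four zeros of $\lambda'$ are called *critical points*.

The conic $\sum X_n^2=2\sum X_kX_l$ is parametrized bijectively by $X_n\propto\nu_n^2$ with $\sum\nu_n=0$, that is, by $\nu_n=(p_k-p_l)(p-p_n)$. Its real points correspond to real $p$. The numbers $K_n$ have the form $\Omega+V_nQ$ exactly when $\sum c_nK_n=0$. This reads $\sum\delta_n/\nu_n^2=0$, or $\lambda'(p)=0$. Hence **linear gain is equivalent to the existence of a non-real critical point**.

If the $\delta_n$ have one sign, no critical point is real. Otherwise, suppose $\delta_3$ has the odd sign, and set $(\nu_1,\nu_2,\nu_3)=(\nu,1-\nu,-1)$. The equation $|\delta_1|\nu^{-2}+|\delta_2|(1-\nu)^{-2}=|\delta_3|$ has exactly two real solutions outside $[0,1]$. On $(0,1)$ its left side is convex, with minimum $(|\delta_1|^{1/3}+|\delta_2|^{1/3})^3$. This proves (b)$\Leftrightarrow$(c).

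To write the Lax pair [12], put $\partial_n=c_nD_n$ and $\partial_z=\sum z_n\partial_n$. Since $\sum\partial_n=0$, the $(x,t)$ plane is identified with $\mathbb R^3$ modulo $(1,1,1)$. Let $e_{kl}=e_{lk}^*=w_n$ for cyclic $(n,k,l)$, and $e_{nn}=1$. Then Eq. (2) is the compatibility condition of

$$
\partial_z\psi=-iL_z\psi,\qquad(L_z\psi)_j=\lambda z_j\psi_j+\sum_{n\ne j}h_n\frac{z_j-z_n}{p_j-p_n}(e_{jn}\psi_n-\psi_j).\tag{5}
$$

Write $H=\mathrm{diag}(h_n)$, $Z=\mathrm{diag}(z_n)$, $\langle\varphi,\psi\rangle=\varphi^\dagger H\psi$, and $\eta=\mathrm{Im}\,\lambda$. The matrix $H(L_z-\lambda Z)$ is Hermitian, so

$$
\partial_z\langle\psi,\psi\rangle=2\eta\langle\psi,Z\psi\rangle.\tag{6}
$$

On the CW, $L_z^0v(p)=\kappa_z(p)v(p)$, with the eigenprojector $P^0(p)=vv^TH/(v^THv)$. We also set

$$
A_z=-i[L_z^0-\kappa_z(p)],\qquad W_z=-i(L_z-L_z^0).
$$

The perturbation $W_z=O(|u|)$ does not depend on $\lambda$ and is anti-Hermitian with respect to $\langle\cdot,\cdot\rangle$.

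For completeness, we recall the rational RW [10,11]. Let $p$ be a non-real critical point, $\mu=1/(2\,\mathrm{Im}\,p)$, and $\xi=\sum z_nh_nv_n^2$. The coefficients of $\xi$ sum to zero and are not proportional to a real vector. Hence $\xi$ maps the $(x,t)$ plane linearly onto $\mathbb C$.

The vector $\varphi_j=v_j(i\xi-v_j)e^{-i\kappa_z}$ solves Eq. (5) on the CW. The function $M=-\mu(|\xi+\mu|^2+\mu^2)e^{2\mathrm{Im}\,\kappa_z}$ satisfies $\partial_nM=h_n|\varphi_n|^2$. Substitution then shows that

$$
e_{jn}=1+i(p_j-p_n)\varphi_j\varphi_n^*/M
$$

solves Eq. (2). This solution is nonconstant and approaches $v_jv_n^*/(v_j^*v_n)$ at the rate $1/r$. Removing these constant phases, which is a symmetry, gives an RW.

*The mechanism that forbids RWs.* Assume now that all critical points are real and that $u$ satisfies (4). We prove that $u\equiv0$ by constructing projectors $P(p;x,t)$ with

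$$
\partial_zP=-i[L_z,P],\qquad P\to P^0(p)\quad(r\to\infty),\tag{7}
$$

and continuing them to the whole sphere of $p$.

We use a special case of Domar's theorem [13]: a subharmonic function bounded by $M|\mathrm{Im}\,\zeta|^{-N}$ in the unit disk is bounded by $C_NM$ for $|\zeta|\le1/2$. It applies to both $\|P\|$ and $\log\|P\|$.

**(i) Non-real $p$.** Let $q\ne p$ be another root. The numbers $v_n(p)-v_n(q)$ cannot all be real. Otherwise the polynomial $(p-X)(q-X)/(q-p)$ would be real at $X=p_1,p_2,p_3$, making $q-p$ and $q+p$ real. The case $q=\infty$ is immediate. So, for all but finitely many directions $z$, the matrix $A_z$ has a simple zero eigenvalue and two eigenvalues whose real parts have modulus at least $2g>0$.

Consider a line parallel to $z$ on which $\sup|W_z|\le cg$. The two systems $\partial_z\psi=(A_z+W_z\pm g)\psi$ have exponential dichotomies on it, by the roughness theorem [14], that is, by the Neumann series for their Green's functions. The difference of the two dichotomy projectors is a rank-one projector $P$, holomorphic in $p$, with

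$$
\|P-P^0\|\le Cg^{-1}\sup|W_z|.\tag{8}
$$

The constants $c$ and $C$ depend only on the condition number of the eigenbasis of $A_z$.

Transport between parallel lines is bounded and therefore preserves dichotomies. Thus $P$ extends to a solution of the differential equation (7) on the plane, and (8) holds on every distant line parallel to $z$.

Let $\tilde P$ be another projector solving this equation and tending to $P^0$ at both ends of such a line. Being bounded there, it preserves the growth rates of solutions, so it commutes with $P$. Commuting projectors at a distance less than one are equal, hence $\tilde P=P$. In particular, $P$ does not depend on $z$. Using two directions gives $P-P^0=O(r^{-\alpha})$. Uniqueness, and a common choice of $z$ for the three roots, also give

$$
P(p^*)=H^{-1}P(p)^\dagger H,\qquad\sum_{\lambda(q)=\lambda}P(q)=I.\tag{9}
$$

**(ii) Regular real points.** Let $p_0\ne p_n$ be real and non-critical. The gap $g$ may close at $p_0$, so (8) is of no use there. Supplement A proves instead that

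$$
\|P(p)-P^0(p)\|\le C(1+r)^{1/2-\alpha},\tag{10}
$$

*uniformly* for non-real $p$ near $p_0$. Hence every subsequential limit of $P$ at a nearby real $p$, from either side, satisfies (7).

These limits coincide whenever the three roots $q_j$ are distinct. To see this, take a solution $\psi_j$ of (5) in the range of a limiting projector for each root. At infinity, $\psi_j$ becomes parallel to $v(q_j)$. There are two cases.

- If $q_j$ is real, then $|\psi_j|$ is bounded above and below, by (6) and $\langle v,v\rangle\ne0$.
- If $q_j$ is not real, then $\log|\psi_j|=\mathrm{Im}\,\kappa_z(q_j)+o(r)$.

In either case, no ratio $|\psi_i|/|\psi_j|$ tends to zero in all directions. The difference $T$ of two limits maps solutions to solutions, so $T\psi_j=\sum_it_{ij}\psi_i$ with constant $t_{ij}$. Since $T\to0$ at infinity, all $t_{ij}$ vanish.

By Morera's theorem and (10), $P$ is holomorphic near $p_0$.

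**(iii) Critical points.** Take $z_n=1/h_n$, so that $HZ=I$ and $\kappa_z(q)=\sum v_n(q)$. For non-real $\lambda$, the projector

$$
P_+=\sum_{\mathrm{Im}\,q>0}P(q)
$$

splits a solution on a line parallel to $z$ into parts $\psi_\pm$ that decay as the line parameter $s\to\pm\infty$. The Weyl–Titchmarsh argument, applied to (6), gives at $s=0$

$$
\mathrm{Re}\langle\psi,\psi_--\psi_+\rangle=2\eta\Big(\int_{-\infty}^0|\psi_-|^2ds+\int_0^\infty|\psi_+|^2ds\Big).
$$

For bounded $\lambda$, the integrals exceed $c|\psi_\mp(0)|^2$. Therefore

$$
\|P_+\|\le C/|\eta|.\tag{11}
$$

At a simple critical point, choose a local coordinate $\zeta$, real on the real axis, with $\lambda-\lambda_0=\pm\zeta^2$. The roots $\zeta$ and $-\zeta$ lie in opposite half-planes, and the projector of the third root is bounded by (ii). Equations (9) and (11) then give $\|P(\zeta)\|\le C/|\mathrm{Im}\,\zeta^2|$. Domar's theorem, on disks of radius $|\zeta|/2$, improves this to $C|\zeta|^{-2}$.

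By (9), $P(\zeta)+P(-\zeta)$ is bounded, so the $\zeta^{-2}$ term is absent. Thus $P\,d\lambda$ is holomorphic at this point. Supplement B proves the same at a double critical point, which occurs at the threshold of (c).

**(iv) The points $p_m$, where $\lambda=\infty$.** Take $z$ with distinct entries. For large $\lambda$, the eigenvectors of $L_z^0$ approach the coordinate axes, and $g\ge c|\eta|$. If $|\eta|\ge\eta_0$ with $\eta_0$ large, (8) applies on every line, and $P-P^0=O(1/|\eta|)$.

If $|\eta|\le\eta_0$, (8) applies at a distance $C|\eta|^{-1/\alpha}$. The term $(\mathrm{Re}\,\lambda)Z$ generates a unitary evolution, so transport to a fixed point gives $\log\|P\|\le C|\eta|^{-2}$, uniformly in $\mathrm{Re}\,\lambda$. By Domar's theorem, $P$ is bounded. Hence

$$
P=\Pi_m+P^{(1)}/\lambda+O(\lambda^{-2}),
$$

where $\Pi_m$ projects on the $m$-th coordinate axis. The relation $P^2=P$ gives $P^{(1)}_{nn}=0$. The $\lambda^0$ term of (7) gives, with Kronecker deltas,

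$$
P^{(1)}_{jn}=h_ne_{jn}\frac{\delta_{jm}-\delta_{nm}}{p_j-p_n},\qquad j\ne n.
$$

**(v) End of the proof.** By (i)–(iv), each differential $(P_{jn}-e_{jn}P^0_{jn})\,d\lambda$ is holomorphic on the entire sphere, so it vanishes. Both $P$ and $P^0$ have rank one, and the entries of $P^0$ are nonzero. Therefore $e_{jn}=e_{jm}e_{mn}$, that is, $w_n=w_k^*w_l^*$. Equation (2) now gives $D_nw_n=0$, and (4) forces $w_n\equiv1$. $\square$

*Non-integrable multi-component systems.* Consider a system with $d$ independent phase symmetries. Near a CW, let $\theta\in\mathbb R^d$ be the deviations of these phases, and $\rho\in\mathbb R^N$ the deviations of the amplitudes and relative phases. Put $Y=(\rho,\theta_x,\theta_t)$. Suppose the equations have the form

$$
\mathcal F=0\quad(N\text{ equations}),\qquad\partial_t\mathcal I+\partial_x\mathcal J=0\quad(d\text{ equations}),\tag{12}
$$

where $\mathcal F,\mathcal I,\mathcal J$ are smooth functions of $Y$ and finitely many of its derivatives. The second group consists of the conservation laws associated with the phases.

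Linearize (12), keeping only the undifferentiated $Y$ in $\mathcal F,\mathcal I,\mathcal J$. This gives the linearized modulation equations of Whitham's theory [15]. Their determinant is a form $b(Q,\Omega)$ of degree $2d$, and the full MI determinant is $b$ plus terms of higher degree. We assume $b\not\equiv0$.

We say that a solution has a *power-law tail* if, for some $m>0$,

$$
R^mY(Rx,Rt)\to Y_0(x,t)\not\equiv0\qquad(R\to\infty)
$$

locally uniformly away from the origin, and the derivatives of $Y$ entering $\mathcal F,\mathcal I,\mathcal J$ are $o(r^{-m})$. This includes every rational RW whose denominator has a sign-definite leading form.

**Theorem 2.** *A solution of (12) with a power-law tail can exist only if the CW has linear gain. If the non-real roots $s$ of $b(1,s)$ are simple, then $m$ is an integer and*

$$
Y_0=\mathrm{Re}\sum_{\mathrm{Im}\,s>0}\frac{C_s}{(x+st)^m},\tag{13}
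$$

*with constant vectors $C_s$.*

*Proof.* Rescale (12) and let $R\to\infty$. The nonlinear and derivative terms disappear, so $Y_0$ solves the linearized modulation equations as a distribution away from the origin. Applying the adjugate matrix gives $b(\partial_x,\partial_t)Y_0=0$.

Write $b=b_rb_e$, where $b_r$ collects the real linear factors. Mollify $Y_0$. The result solves the same equation outside a small disk and decays together with all its derivatives.

Each factor of $b_r$ is a directional derivative. A decaying function annihilated by it outside a disk vanishes there, because every exterior point is joined to infinity by an exterior ray parallel to that direction. Removing these factors one at a time and shrinking the disk gives $b_e(\partial_x,\partial_t)Y_0=0$. Since $Y_0\not\equiv0$, the factor $b_e$ is nonconstant. Hurwitz's theorem then yields linear gain.

Finally, $Y_0$ is homogeneous of degree $-m$, so its angular part obeys a regular ordinary differential equation of order $\deg b_e$. For simple roots, the functions $(x+st)^{-m}$ provide a basis of solutions. Each acquires a factor $e^{\mp2\pi im}$ around the origin, so $m$ must be an integer. $\square$

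Theorem 2 covers both models considered in Ref. [4].

(i) System (1) has the form (12) with $d=2$ for every $\epsilon\ge0$. The conservation laws are the Manley–Rowe relations, which state that $\gamma_n^{-1}D_n|w_n|^2$ is independent of $n$. Up to a constant factor, $b$ is the form in Eq. (3). Hence condition (c) is necessary for power-law RWs at arbitrary saturation.

(ii) For the massive Thirring model, $i(\partial_t\pm\partial_x)E_\pm+E_\mp+|E_\mp|^2E_\pm=0$, one has $d=1$. For a CW with real amplitudes $a_\pm\neq0$ and $K_\pm=\Omega\pm Q$,

$$
b\propto(a_+/a_-)^2K_+^2+2(1+2a_+a_-)K_+K_-+(a_-/a_+)^2K_-^2.
$$

Power-law RWs therefore require $-1<a_+a_-<0$.

*Conclusion.* In the integrable three-wave system, the linear-gain criterion decides the existence of RWs among all solutions that decay with an exponent $\alpha>1/2$. Passband MI, ZWG, and baseband MI with a nonlinear gain law cannot by themselves support such a solution. Without integrability, the criterion remains necessary for power-law RWs. We have not proved that it is sufficient in that setting, nor that the exponent $1/2$ is optimal for the nonlinear system.

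## Supplement A: The uniform estimate (10)

*A consequence of the Manley–Rowe relations.* Put $\mu_{jn}=h_jh_n(|e_{jn}|^2-1)/(p_j-p_n)^2$. By Eq. (2), for distinct $j,n,m$,

$$
\partial_m\mu_{jn}=\frac{2h_1h_2h_3\,\mathrm{Im}(w_1w_2w_3)}{(p_1-p_2)(p_2-p_3)(p_3-p_1)}.
$$

This is symmetric in the indices, so there are functions $F_j$ on the plane with $\partial_nF_j=\mu_{jn}$ for $n\ne j$. Use $v_j-v_n=(p_j-p_n)v_jv_n$ and $2\,\mathrm{Re}(e-1)=|e|^2-1-|e-1|^2$. Then

$$
v^THW_zv=\partial_zF+\mathcal R_z,\qquad F=i\sum_jv_jF_j,\tag{A1}
$$

$$
\mathcal R_z=\frac i2\sum_{j\ne n}h_jh_n\frac{z_j-z_n}{p_j-p_n}v_jv_n|e_{jn}-1|^2.
$$

*Choice of direction.* Call $p_0$ *good* if some $z$ satisfies

$$
\sum_nz_nh_nv_n(p_0)^2=0,\qquad\sum_nz_nh_nv_n(q)^2>0\quad\text{for all other real roots }q.\tag{A2}
$$

The vectors $(v_n(q)^2)_n$ have positive entries and are pairwise non-parallel. So (A2) can fail only if there are three distinct real roots and the vector of $p_0$ is a positive combination of the other two. In that case the other two roots are good, and (10) for $p_0$ follows from (9).

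It suffices, then, to treat a good point. Since $\lambda'(p_0)\ne0$, the admissible $z$ fill an open set of directions in the $(x,t)$ plane. We discard finitely many of them, so that $\kappa_z$ separates distinct roots and is non-real at non-real roots.

Near $p_0$, rescale $v$ analytically, and change the sign of $H$ in this Supplement if needed, so that $v^THv=1$ and $v$ is real for real $p$. The quantities in (A1) are rescaled accordingly. Put $\ell=v^TH$. Then

$$
\ell A_z=0,\qquad\langle v,\cdot\rangle=\ell+O(\eta),\qquad\mathrm{Re}\,\mathcal R_z=O(\eta|u|^2).
$$

Define $G(y)=\langle y,(Z-\eta^{-1}\mathrm{Im}\,\kappa_z)y\rangle$, so that $2\,\mathrm{Re}\langle y,A_zy\rangle=2\eta G(y)$. By (A2), $G\to\langle y,Zy\rangle$ as $p\to p_0$.

At $p_0$, every eigenvector of $A_z$ in $\ker\ell$ with an imaginary eigenvalue is a multiple of $v(q)$ for another real root $q$. A double root gives a Jordan block, because $\kappa_z'(q)\ne0$. After replacing $z$ by $-z$ if necessary, $G$ is positive on all these eigenvectors. Compactness then gives

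$$
G(y)+C|(ik-A_z)y|^2+C|\ell y|^2\ge c(1+k^2)|y|^2\qquad(k\in\mathbb R),
$$

and this persists for $p$ near $p_0$. By Plancherel's theorem, on any line parallel to $z$,

$$
c\|y\|_{H^1}^2\le\int G(y)\,ds+C\|\partial_zy-A_zy\|^2\qquad(\ell y=0),\tag{A3}
$$

where $\|\cdot\|$ is the $L^2$ norm on the line.

*The sum rule.* For non-real $p$, let $\psi=\chi(v+y)$, with $\ell y=0$, be a solution of $\partial_z\psi=(A_z+W_z)\psi$ spanning the range of $P$. By step (i), $y=O(r^{-\alpha})$, with a constant that may depend on $p$.

Take a line parallel to $z$ at distance $R$ from the origin. Suppose that $|y|\le\varepsilon$ on this line and in the half-plane beyond it, where $\varepsilon$ is a small constant. There,

$$
\vartheta_z\equiv\partial_z\log\chi=\ell W_z(v+y),\qquad\partial_zy=A_zy+(W_z-\vartheta_z)(v+y).\tag{A4}
$$

By (A1), the one-form $\ell W_zy+\mathcal R_z=\partial_z(\log\chi-F)$ is closed in the half-plane. It is $O(r^{-2\alpha})$, so its integral over a large semicircle tends to zero. Its integral along the line therefore vanishes, and

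$$
\int\mathrm{Re}\,\ell W_zy\,ds=O(\eta\|u\|^2).\tag{A5}
$$

Since $W_z$ is anti-Hermitian and $\langle v,\cdot\rangle=\ell+O(\eta)$, we have

$$
\langle v,y\rangle=O(\eta|y|),\qquad\mathrm{Re}\,\ell W_zv=O(\eta|u|),\qquad\mathrm{Re}\langle y,W_zv\rangle=-\mathrm{Re}\,\ell W_zy+O(\eta|u||y|).
$$

With $\mathcal N=1+\langle y,y\rangle$, Eq. (A4) thus gives

$$
\partial_z\log\mathcal N=2\eta\,G(y)/\mathcal N-2\,\mathrm{Re}\,\ell W_zy+O(\eta|u||y|).
$$

Integrate along the line and use (A5). The left side contributes zero, and the factor $\eta$ cancels:

$$
\Big|\int G(y)\,ds\Big|\le C\big(\|u\|^2+\|u\|\|y\|+\varepsilon^2\|y\|^2\big).
$$

Also $\partial_zy-A_zy=O(|u|)$ by (A4). For small $\varepsilon$, (A3) now yields

$$
\sup|y|\le C\|y\|_{H^1}\le C\|u\|\le CR^{1/2-\alpha},
$$

with constants independent of $p$.

Choose $R_0$ so that the last bound is below $\varepsilon/2$ for $R\ge R_0$. The assumption $|y|\le\varepsilon$ holds for very distant lines, and by continuity in $R$ it persists down to $R_0$. Using two directions gives $|y|\le Cr^{1/2-\alpha}$ outside a fixed disk.

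By (9), the kernel of $P(p)$ is $H$-orthogonal to the range of $P(p^*)$. Hence $\|P-P^0\|\le C(|y(p)|+|y(p^*)|)$. Inside the disk, $P$ is bounded by Eq. (7). This proves (10).

## Supplement B: The threshold case

Let $p_0$ be a real double critical point. Choose a local coordinate $\zeta$, real on the real axis, with $\lambda-\lambda_0=\zeta^3$. The roots are $\zeta,\omega\zeta,\omega^2\zeta$, where $\omega=e^{2\pi i/3}$. It suffices to study $P$ at $x=t=0$. Fix $1/2<\beta<\min(\alpha,2/3)$. We first show that

$$
\log\|P(\zeta)\|\le C|\zeta|^{1-2/\beta}.\tag{B1}
$$

Use the basis formed by the first three Taylor coefficients of $v(\zeta)$. In it, $L_z^0(\lambda_0)$ is a scalar plus a strictly upper triangular matrix. The $(3,1)$ entry of $W_z$ is a constant multiple of $v^THW_zv$ at $p_0$. By (A1), it equals $\partial_zF+O(r^{-2\alpha})$, after absorbing the constant into $F$. Below, $r$ stands for $1+r$ in decay estimates.

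*Reduction of the $(3,1)$ entry.* The imaginary part of Eq. (2) gives

$$
-2\,\mathrm{Re}\,u_n=\gamma_k^{-1}D_k\mathrm{Im}\,u_k+\gamma_l^{-1}D_l\mathrm{Im}\,u_l+O(|u|^2).
$$

So $\nabla F$ is $O(r^{-\alpha})$, and it equals a combination of first derivatives of $\mathrm{Im}\,u$ up to $O(r^{-2\alpha})$. Let $F_\Lambda$ be the mollification of $F$ at a scale $\Lambda\le r/2$. Integration by parts gives

$$
|\nabla F_\Lambda|+|\partial_\Lambda F_\Lambda|\le C\min\{r^{-\alpha},\ r^{-\alpha}/\Lambda+r^{-2\alpha}\}.
$$

Take the variable scale $\Lambda=\frac12(1+x^2+t^2)^{1/4}$, and put $f=F-F_\Lambda$. Then $f=O(r^{-\beta})$ and $\nabla(F-f)=O(r^{-1})$.

Substitute $\psi=(I+f\mathcal E)\tilde\psi$, where $\mathcal E$ has the single nonzero entry $\mathcal E_{31}=1$. A coefficient matrix $\mathcal A$ becomes

$$
\mathcal A+f[\mathcal A,\mathcal E]-f^2\mathcal E\mathcal A\mathcal E-(\partial_zf)\mathcal E.
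$$

Here $\mathcal A_{33}-\mathcal A_{11}=O(|u|+|\zeta|^3)$. All entries of the new perturbation are therefore $O(r^{-\beta})$, and its $(3,1)$ entry is $O(r^{-3\beta/2}+|\zeta|^3r^{-\beta})$.

*Growth estimate.* Conjugation by $\mathrm{diag}(1,\zeta,\zeta^2)$ turns the CW eigenvectors into $(1,\omega^j,\omega^{2j})+O(\zeta)$, a uniformly conditioned basis. Choose $z$ with $\kappa_z'(p_0)\ne0$, and write the gap as $g=|\zeta|\tau$, with $\tau\le C$. Then (8) applies in the rescaled basis on a line at distance $R=C(|\zeta|\tau)^{-2/\beta}$.

Transport $P$ from that line to the origin, rescaling by $\mathrm{diag}(1,k,k^2)$ with $k=|\zeta|+r^{-\beta/2}$. Apart from a scalar, the coefficient matrix is $O(k)$. Consequently,

$$
\log\|P\|\le C+C\int_0^Rk\,dr\le C|\zeta|^{1-2/\beta}\tau^{-2/\beta}.
$$

The factor $\tau$ is small only near two transversal curves. On each, one of the functions $\kappa_z(\omega^j\zeta)-\kappa_z(\zeta)$, $j=1,2$, is real. Each of these functions is a conformal coordinate near $\zeta=0$. Domar's theorem in that coordinate, on disks of radius $c|\zeta|$, removes the factor $\tau^{-2/\beta}$. This proves (B1), in which the order of growth $2/\beta-1$ is less than $3$.

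*Removal of the singularity.* In the two sectors $|\arg\zeta\mp\pi/2|<\pi/6$, the root $\zeta$ is alone in its half-plane. There, (9) and (11) give $\|P\|\le C/|\eta|$.

Take a point on a boundary ray of these sectors, and let $\sigma=|\lambda-\lambda_0|$. In the $\lambda$ plane, consider a half-disk of radius $\sigma/2$ that contains this point and whose diameter lies inside the sector, at $|\eta|=\sigma^2$. On the diameter, $\|P\|\le C\sigma^{-2}$. On the arc, $\log\|P\|\le C/\sigma$ by (B1). The harmonic measure of the arc, seen from the point, is $O(\sigma)$. The two-constants theorem therefore gives $\|P\|\le C|\zeta|^{-6}$ on all four boundary rays.

The identity $\sum_jP(\omega^j\zeta)=I$ extends this bound to real $\zeta$. The six rays cut out sectors of opening $\pi/3$, so (B1) and the Phragmén–Lindelöf principle show that $\zeta^6P$ is bounded. Thus $P$ has at most a pole.

By (11) on the imaginary axis, the order of the pole is at most three. The same identity excludes the $\zeta^{-3}$ term. Hence $P\,d\lambda$ is holomorphic at $p_0$.
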